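# The strength of equational consistency statements: from VAC¹ to the quantified propositional calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let PV⁻ be the equational theory PV with substitution but without induction. Yamagata proved the consistency of its tree-like derivations in $S^2_2$, and Beckmann and Yamagata lowered the metatheory to $S^1_2$. We lower it to VAC¹, the theory of logarithmic-depth circuits. We determine the exact strength of consistency for DAG-like derivations: over $S^1_2$ it is equivalent to the consistency of the quantified propositional calculus G. We also answer Beckmann's question on DAG-like derivations without substitution, for arbitrary recursive definitions.

## 1. Introduction

A derivation is *tree-like* if each line is used at most once as a premise. In a *DAG-like* derivation, lines may be reused. Write Con(PV⁻) and DCon(PV⁻) for the corresponding consistency statements.

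### Previous results

- Beckmann [1] proved in $S^1_2$ the consistency of tree-like derivations from recursive definitions, without substitution. He left the DAG-like case open.
- Yamagata [12] proved $S^2_2\vdash\mathrm{Con}(\mathrm{PV}^-)$, noting that the tree-like restriction is essential to his proof.
- Beckmann and Yamagata [2] improved this to $S^1_2$, for all their "nice" axiom systems. Their derivations are also tree-like.
- Yamagata [13] recently answered Beckmann's question for *well-founded* definitions. Under that hypothesis he proved in $S^1_2$ the consistency of DAG-like derivations with propositional logic but no substitution, and of tree-like derivations with both.
- Buss and Ignjatović [4] showed that $S^1_2$ does not prove the consistency of a version of PV⁻ with propositional logic, inequalities and further arithmetical axioms. As explained in [12], their argument does not cover the purely equational system.

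These results leave DCon(PV⁻) undecided, and none uses a metatheory below polynomial-time reasoning.

### New results

Our axioms form *constructor systems* (Section 2). These include the axioms of PV⁻ and the axiom systems of [1, 2, 13]. No termination or well-foundedness is assumed.

**Theorem 1.**

(a) VAC¹ proves the consistency of tree-like equational derivations with substitution from any constructor system. In particular, VAC¹ proves Con(PV⁻).

(b) VTC⁰ + Con(PV⁻) proves the consistency of tree-like Frege proofs.

Recall that
$$\mathrm{VTC}^0\subseteq \mathrm{VNC}^1\subseteq \mathrm{VAC}^1\subseteq \mathrm{VNC}^2\subseteq \mathrm V^1,$$
where V¹ is the two-sorted form of $S^1_2$ [5]. Part (a) therefore improves the main theorems of [12] and [2]. The new metatheory is strictly weaker than $S^1_2$ unless AC¹ = P. Frege is the proof system associated with VNC¹, so part (b) limits further improvement.

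**Theorem 2.** For arbitrary constructor systems, $S^1_2$ proves the consistency of

(a) DAG-like derivations without substitution, with or without propositional logic;

(b) tree-like derivations with both substitution and propositional logic.

This removes the well-foundedness hypothesis of [13] and answers Beckmann's question in full.

**Theorem 3.**

(a) $U^1_2$ proves the consistency of DAG-like equational derivations with substitution from any constructor system.

(b) $S^1_2\vdash \mathrm{DCon}(\mathrm{PV}^-)\leftrightarrow\mathrm{Con}(G)$.

**Corollary 4.** Let $T$ be $S_2$, or $S^i_2$ or $T^i_2$ with $i\ge1$. Then $T$ proves DCon(PV⁻) if and only if $U^1_2$ is $\forall\Pi^b_1$-conservative over $T$.

Thus the tree-like restriction in [12] cannot be removed unless $S^2_2$ proves every $\forall\Pi^b_1$ theorem of $U^1_2$, including those of all of $S_2$. We do not claim an unconditional separation of theories.

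### Methods

We use neither the approximate values of [1, 2, 12] nor the path order of [13]. Instead we assign costs to conversions and show that a cheapest conversion has no peak. Peak elimination is a classical idea in term rewriting. We compute the costs by Knuth's algorithm [6], or by a balancing argument in the style of [10, 11]. As in [13], composed substitutions are represented by a term graph. The lower bounds use Church Booleans and Shannon expansion.

## 2. Setting

### Axioms

Function symbols are divided into *constructors* and *defined symbols*. The constructors include a constant $\varepsilon$ and unary symbols $s_0,s_1$. A *position* in a term is a sequence of argument indices leading from the root to a subterm.

A *constructor system* is a set of axioms $l=r$ such that:

1. $l$ is a defined symbol applied to terms built from constructors and variables;
2. every variable of $r$ occurs in $l$;
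3. the left sides of any two different axioms have different function symbols at some common position.

PV⁻ is as in [12]. Its defined symbols and axioms are
$$\varepsilon^n(\vec x)=\varepsilon,\qquad \mathrm{proj}^i_n(\vec x)=x_i,\qquad \mathrm{comp}(g,h_1,\dots,h_m)(\vec x)=g(h_1(\vec x),\dots,h_m(\vec x)),$$
and, for $f=\mathrm{rec}(g_\varepsilon,g_0,g_1)$ and $i=0,1$,
$$f(\varepsilon,\vec x)=g_\varepsilon(\vec x),\qquad f(s_iy,\vec x)=g_i(y,f(y,\vec x),\vec x).$$
The name of a symbol spells out its whole definition, without sharing. These axioms form a constructor system.

### Derivations

Equational derivations use the following rules, where $\sigma$ is a simultaneous substitution.

- **Axiom:** $l\sigma=r\sigma$, for an axiom $l=r$.
- **Symmetry** and **transitivity**.
- **Context:** from $t_1=u_1,\dots,t_m=u_m$ infer $c[\vec t/\vec x]=c[\vec u/\vec x]$. The case $m=0$ is reflexivity.
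- **Substitution:** from $t=u$ infer $t\sigma=u\sigma$.

Each line records its rule, its premises, and the axiom, context or substitution used.

These rules include those of [2, 12]. Conversely, in DAG-like derivations they reduce with polynomial overhead to the rules of [12], which treat one function symbol or one variable at a time.

Adding *propositional logic* means using the classical propositional sequent calculus with cut, with equations as atoms. Its initial sequents express the axiom instances, reflexivity, symmetry, transitivity, and congruence for each function symbol. Substitution, if allowed, acts on whole sequents. These are the systems TRD and TRDS of [13].

An equation between distinct closed constructor terms is *absurd*. Our upper bounds say that no derivation whose cited axioms form a constructor system ends in an absurd equation. Our lower bounds produce the equation $s_0\varepsilon=s_1\varepsilon$. All results therefore also hold for the definition of consistency in [12].

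### Metatheories

In VAC¹, finite objects are coded by strings and the number sort represents unary numbers. The theory extends V⁰ by the axiom that layered monotone circuits of unbounded fan-in and logarithmic depth can be evaluated [5, Chapter IX]. We use three standard facts about it.

- It contains VTC⁰, so it can count and perform the usual syntactic operations on terms.
- By repeated squaring, it can follow a chain of pointers in a finite table.
- It has induction and minimization for formulas with bounded number quantifiers and string parameters.

Every induction that we perform in VAC¹ is of this kind, with previously constructed tables as parameters.

$U^1_2$ is Buss's second-order theory for polynomial space [3]. It contains $S_2$, and has comprehension for bounded first-order formulas and length induction for $\Sigma^{1,b}_1$ formulas. G is the sequent calculus for quantified Boolean formulas [8]. The sentence Con(G) says that G does not prove $\bot$.

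We use one external theorem, only for one direction of Theorem 3(b) and for Corollary 4. It is the usual consequence of the simulation of $U^1_2$ by G, formalized in $S^1_2$.

**Theorem KT** (Krajíček–Takeuti [9]; see also [7, Chapter 9]). Every $\forall\Pi^b_1$ sentence provable in $U^1_2$ is provable in $S^1_2+\mathrm{Con}(G)$.

## 3. Cheapest walks

The two lemmas in this section are proved in $S^1_2$ when costs are written in binary, and in VAC¹ when they are written in unary.

### 3.1 Computing costs

Fix a bound $N$ and identify all larger numbers with $\infty$.

**Lemma 5.** Suppose each of finitely many unknowns has a list of *candidates* of the forms $c$, $c+y$ or $y+z$. Here $c\geq1$ is an integer and $y,z$ are unknowns. Then there is an assignment of values in $\{1,\dots,N,\infty\}$ under which every unknown equals the minimum of its candidates. The minimum of an empty list is $\infty$.

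*Proof in $S^1_2$.* Call a candidate available if all unknowns in it have been assigned. Repeatedly choose, among the available candidates of unassigned unknowns, one of least finite value. Give that value to the unknown whose list contains it. When no such candidate remains, assign $\infty$ to the remaining unknowns.

A finite candidate is larger than each unknown in it, so the successively assigned values are nondecreasing. Hence a candidate that becomes available only after $x$ is assigned is at least the value of $x$. This gives the required equations.

*Proof in VAC¹.* Introduce *items* $(x,k)$ of weight $k$, for each unknown $x$ and $1\le k\le N$. Add one item $\circ$ of weight $0$. The three kinds of candidates of $x$ give rules
$$(x,c)\leftarrow\circ,\circ;\qquad (x,c+j)\leftarrow(y,j),\circ;\qquad (x,j+k)\leftarrow(y,j),(z,k),$$
whenever the items exist. Write $w$ for weight, and put the heavier premise first. Every rule $M\leftarrow K,L$ then satisfies
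$$w(L)\le w(K)<w(M),\qquad w(K)+w(L)\le w(M).$$

Define increasing relations $R_h$ on items. Informally, $R_h(I,J)$ says that $I$ follows from the hypothesis $J$. Let $R_0$ be equality. Let $R_{h+1}(I,J)$ hold if $R_h(I,J)$ holds or some rule $M\leftarrow K,L$ satisfies
$$R_h(I,M),\qquad R_h(K,J),\qquad R_h(L,\circ).\tag{1}$$
Each step is a monotone circuit of constant depth. So VAC¹ constructs these relations up to $R:=R_{2|N|+1}$, where $|N|$ is the binary length of $N$. By induction, $R_h(I,J)$ implies that $I=J$ or $w(I)>w(J)$.

*Splitting.* If $R_h(I,J)$ and $w(J)\le\theta<w(I)$, then some rule satisfies both (1) and $w(K)\le\theta<w(M)$.

We use induction on $h$. The case $h=0$ is vacuous. Suppose $R_{h+1}(I,J)$ is newly obtained from a rule $M\leftarrow K,L$.

- If $w(K)\le\theta<w(M)$, use this rule.
- If $\theta\ge w(M)$, split $R_h(I,M)$ by a rule $M'\leftarrow K',L'$. From $R_h(K',M)$ we get $R_{h+1}(K',J)$, so the new rule works.
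- If $\theta<w(K)$, split $R_h(K,J)$ by a rule $M'\leftarrow K',L'$. From $R_h(K,M')$ we get $R_{h+1}(I,M')$, so the new rule works.

*Stabilization.* For $m\le|N|$, if $R(I,J)$ and $g:=w(I)-w(J)<2^m$, then $R_{2m}(I,J)$.

If $g=0$ then $I=J$, which covers $m=0$. For the induction step let $1\le g<2^{m+1}$, and split at $\theta=w(J)+\lfloor g/2\rfloor$. Both $w(I)-w(M)$ and $w(K)-w(J)$ are less than $2^m$. Hence $R_{2m}(I,M)$ and $R_{2m}(K,J)$.

If $J=\circ$, then $w(L)\le w(K)<2^m$. This gives $R_{2m}(L,\circ)$, and so $R_{2m+1}(I,\circ)$. For general $J$ we have $w(L)\le w(M)-w(K)\le g$. The case just treated gives $R_{2m+1}(L,\circ)$, and so $R_{2m+2}(I,J)$.

It follows that $R=R_{2|N|}$. Therefore $S=\{I:R(I,\circ)\}$ is closed under the rules. Splitting at $\theta=w(I)-1$ shows that every $I\ne\circ$ in $S$ is the conclusion of a rule with premises in $S$.

Give $x$ the least value $k$ with $(x,k)\in S$, or $\infty$ if there is none. By closure, $x$ is at most each of its candidates. If $x$ is finite, the rule producing $(x,k)$ shows that $x$ is at least one of its candidates. ∎

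Lemma 5 computes distances, up to $N$, in a graph with positive edge costs. Put $d(u,u)=0$. For $v\neq u$, give $d(u,v)$ the candidate $d(u,w)+c$ for each edge of cost $c$ from $w$ to $v$.

Induction along a walk from $u$ to $v$ shows that its cost is at least $d(u,v)$. Conversely, if $d(u,v)$ is finite, following minimizing candidates backwards gives a walk of that cost without repeated nodes. We may therefore use the statement "there is a walk of cost at most $k$" in inductions.

### 3.2 The main lemma

A *term graph* is a finite set of nodes. Each node has a function symbol as its label and an ordered list of children of the corresponding length. Write $u\cdot p$ for the node reached from $u$ along the position $p$. A *constructor node* is one labelled by a constructor.

Let $\theta$ map variables to nodes. A node $u$ *matches* a term $t$ under $\theta$ if, for every position $p$ of $t$:

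- $u\cdot p=\theta(x)$ when $t$ has the variable $x$ at $p$;
- $u\cdot p$ has label $f$ when $t$ has the function symbol $f$ at $p$.

An *instance* of an axiom $l=r$ is a pair $(a,b)$ of nodes that match $l$ and $r$ under the same $\theta$. Instances are listed together with their axioms.

A *diagram* consists of a term graph, a set of instances of axioms from a constructor system, and a set of *links*. A link joins two nodes with the same label and has a positive integer cost. A *walk* traverses links and instances in either direction, with each instance costing $1$. We require:

> **(D)** If a link of cost $k$ joins $u$ and $v$, then for each argument index $i$, a walk of cost at most $k$ joins $u\cdot i$ and $v\cdot i$.

**Lemma 6.** In a diagram, no walk joins two nodes that match distinct closed constructor terms.

*Proof.* Suppose there is such a walk. Let $N$ bound its cost and all link costs.

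Put $e(u,u)=0$. By Lemma 5, choose values $e(u,v)$ for $u\neq v$ such that each is the minimum of these candidates:

- **(a)** $k$, for each link of cost $k$ joining $u$ and $v$;
- **(b)** $e(u,w)+e(w,v)$, for each $w\ne u,v$;
- **(c)** $e(a,a')+1$, whenever $(a,b)$ and $(a',b')$ are instances of the same axiom $l=r$, and $u=b\cdot q$ and $v=b'\cdot q$ for a non-variable position $q$ of $r$.

Then $e$ satisfies the triangle inequality. Call a pair $u\ne v$ with finite $e(u,v)$ a *jump* of cost $e(u,v)$. Let $d$ be the distance in the graph of jumps and instances, where instances again cost $1$ in either direction. We have $d\le e$, and by (a), a walk of cost $k$ in the diagram has endpoints at distance at most $k$.

We prove two statements.

- **(i)** If $e(u,v)=D$ is finite, then $u$ and $v$ have the same label, and $d(u\cdot i,v\cdot i)\le D$ for all $i$.
- **(ii)** If $u,v$ are constructor nodes and $d(u,v)=D$ is finite, then $e(u,v)\le D$.

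We use induction on $D$, proving (i) before (ii). Formally, this chooses a least counterexample from an explicit table of pairs, so it is available in both theories. The case $D=0$ is trivial. Assume both statements for values below $D$.

*Claim.* Let $(a,b)$ and $(a',b')$ be instances with $k:=e(a,a')<D$. Then they belong to the same axiom $l=r$, and
$$d(b\cdot q,\;b'\cdot q)\le k+1\quad\text{for every position $q$ of $r$.}$$

Let $l,l'$ be the left sides of their axioms. We show by induction on the length of a common position $p$ that $d(a\cdot p,a'\cdot p)\le k$, and that $e(a\cdot p,a'\cdot p)\le k$ if $p$ is non-variable in both terms.

This holds at the root. If $pi$ is a common position, then $p$ is non-variable in both terms, so (i) gives the bound on $d$ at $pi$. If $pi$ is also non-variable in both terms, the two nodes there are constructor nodes. Then (ii) gives the bound on $e$.

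By (i), $l$ and $l'$ agree at every common non-variable position. So the two axioms are the same.

Now let $q$ be a position of $r$. If $r$ has a variable at $q$, choose a position $p$ of that variable in $l$. Then $b\cdot q=a\cdot p$ and $b'\cdot q=a'\cdot p$, and these nodes have distance at most $k$. If $q$ is non-variable, either the two nodes coincide or candidate (c) gives the bound. This proves the claim.

*Proof of (i).* Consider a candidate attaining $e(u,v)=D$. In case (a), use (D). In case (b), both summands are less than $D$, so use the induction hypothesis and the triangle inequality. In case (c), both labels are the symbol of $r$ at $q$. Since $e(a,a')=D-1$, the claim applies at each position $qi$.

*Proof of (ii).* Take a cheapest sequence of jumps and instances from $u$ to $v$. If it has only jumps, the triangle inequality gives $e(u,v)\le D$.

Suppose it has an instance. Its jumps preserve labels by (i), and the left node of an instance is never a constructor node. So its first instance is traversed from right to left, and its last from left to right. It therefore contains a peak
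$$b\;\longleftarrow\;a\;\;\cdots\;\;a'\;\longrightarrow\;b',$$
where $(a,b)$ and $(a',b')$ are instances and the middle part consists of zero or more jumps. Let $k$ be the total cost of those jumps.

The peak costs $k+2$, and $e(a,a')\le k\le D-2$. By the claim, $d(b,b')\le k+1$. This contradicts the choice of a cheapest sequence, and proves (ii).

Finally, the endpoints of the supposed walk have finite distance. Follow a shortest position at which the two constructor terms differ. At each step, (ii) and (i) show that the labels agree and that corresponding children have finite distance. At the end of the position this is a contradiction. ∎

## 4. The upper bounds

### 4.1 Proof of Theorem 1(a)

Work in VAC¹. Given a tree-like derivation, discard the lines that do not lead to its last line. Let $T$ contain $\varepsilon$ and all subterms of terms written in the derivation, including its annotations.

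Every line $\mu$ but the last is a premise of a unique line $\lambda$. Let $\sigma_\mu$ be the substitution applied at $\lambda$ if that inference is a substitution, and the identity otherwise.

**The graph.** The nodes are the pairs $\langle\lambda,t\rangle$, where $\lambda$ is a line and $t\in T$ is not a variable. For every $t\in T$ define a node $[t]_\lambda$ by
$$[t]_\lambda=\langle\lambda,t\rangle\ \text{ for non-variable }t,\qquad [x]_\mu=[x\sigma_\mu]_\lambda\ \text{ for $\mu$ a premise of $\lambda$}.$$
At the last line put $[x]_\lambda=\langle\lambda,\varepsilon\rangle$. Computing $[x]_\mu$ only requires following pointers towards the last line.

The node $\langle\lambda,f(t_1,\dots,t_m)\rangle$ has label $f$ and children $[t_1]_\lambda,\dots,[t_m]_\lambda$. For each axiom line $\lambda$ with equation $l\sigma=r\sigma$, include the instance $([l\sigma]_\lambda,[r\sigma]_\lambda)$. Its matching map is $x\mapsto[x\sigma]_\lambda$.

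**The links.** Let $n_\lambda$ count the lines of the subderivation ending at $\lambda$, and put $k_\lambda=3n_\lambda-2$. Then
$$k_\lambda=1+\sum_{\mu\text{ premise of }\lambda}(k_\mu+2).$$
We add two kinds of links.

1. Let $\mu$ be a premise of $\lambda$. For each non-variable $t\in T$ with $t\sigma_\mu\in T$, join $[t]_\mu$ to $[t\sigma_\mu]_\lambda$ at cost $1$.
2. Let $\lambda$ be a context inference with conclusion $c[\vec t/\vec x]=c[\vec u/\vec x]$. For each non-variable subterm $w$ of $c$, join $[w[\vec t/\vec x]]_\lambda$ to $[w[\vec u/\vec x]]_\lambda$ at cost $k_\lambda$.

Whenever $t$ and $t\sigma_\mu$ belong to $T$, the nodes $[t]_\mu$ and $[t\sigma_\mu]_\lambda$ are equal or joined at cost $1$. In particular, links of the first kind satisfy (D).

**The walks.** We show by induction that, if line $\lambda$ is $t=u$, a walk of cost at most $k_\lambda$ joins $[t]_\lambda$ to $[u]_\lambda$.

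For an axiom line, use its instance. For a premise $\mu$ of $\lambda$ with equation $t'=u'$, the induction hypothesis and links of the first kind give a walk
$$\text{from }[t'\sigma_\mu]_\lambda\text{ to }[u'\sigma_\mu]_\lambda\text{ of cost at most }k_\mu+2.\tag{2}$$
This settles symmetry, transitivity and substitution.

For a context inference, let $w$ be any subterm of $c$, and compare $[w[\vec t/\vec x]]_\lambda$ with $[w[\vec u/\vec x]]_\lambda$. If $w$ is not a variable, a link of the second kind joins them. If $w$ is some $x_i$, use (2). If $w$ is another variable, they are equal. In all cases the cost is at most $k_\lambda$. Taking $w=c$ completes the induction, and the other subterms give (D) for links of the second kind.

We have constructed a diagram with unary costs. By Lemma 6, the last equation is not absurd. ∎

### 4.2 Proof of Theorem 2

A *congruence* on a term graph is an equivalence relation that relates any two nodes with the same label and pairwise related children.

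**Lemma 7** ($S^1_2$). Given a term graph and a set of instances from a constructor system, there is a congruence that contains the instances and relates no two nodes matching distinct closed constructor terms.

*Proof.* Start with equality. Repeatedly choose an unrelated pair that either is an instance, or has equal labels and pairwise related children, and merge its two classes. There are fewer merges than nodes. The result is a congruence containing the instances.

If merge number $j$ uses a pair of the second kind, join that pair by a link of cost $3^{j-1}$. By induction, nodes related after $j$ merges are joined by a walk of cost at most $3^j$. Indeed, a newly related pair needs two old walks and one new step.

This also verifies (D). The costs have polynomially many bits, so Lemma 6 applies. ∎

For Theorem 2(a), replace all variables in the lines of the derivation by $\varepsilon$. Apply Lemma 7 to the graph of its subterms and the axiom instances it uses, obtaining a congruence $\sim$. Call $t=u$ true if $t\sim u$.

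All axiom lines and initial sequents are true. The equational and propositional rules preserve truth; for the context rule, use induction on the context. Truth is decidable in polynomial time, so length induction shows that every line is true. An absurd equation is not true.

For Theorem 2(b), construct the graph and instances as in Section 4.1, now with sequents as lines. Apply Lemma 7, and call $t=u$ true at $\lambda$ if $[t]_\lambda\sim[u]_\lambda$. If $\mu$ is a premise of $\lambda$, induction on $t$ gives
$$[t]_\mu\sim[t\sigma_\mu]_\lambda\qquad\text{whenever }t,t\sigma_\mu\in T.$$
Thus the premise is true at $\mu$ exactly when its $\sigma_\mu$-instance is true at $\lambda$. By induction, every sequent is true at its own line. The last line therefore does not assert an absurd equation. ∎

### 4.3 Proof of Theorem 3(a)

In $U^1_2$, the numbers and bounded sets satisfy VAC¹. Bounded comprehension gives V⁰. The circuit evaluation axiom follows by $\Sigma^{1,b}_1$ length induction on the layers.

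Let a number $\pi$ code a DAG-like derivation. The lines of its tree-like unfolding are indexed by the paths that start at its last line and repeatedly choose a premise. These paths have codes of length polynomial in $|\pi|$. The equation, annotation and premises belonging to a path are computable in polynomial time.

By comprehension, the unfolding exists as a bounded set. It has the same axioms and conclusion as $\pi$. By Theorem 1(a), that conclusion is not absurd. ∎

## 5. The lower bounds

Sections 5.1–5.3 describe polynomial-time constructions of DAG-like derivations. Each proceeds through a list of lines, variables or subformulas, and appends a block of polynomial size at each step. Earlier lines are reused, never copied. Correctness of a block is a syntactic check, so $S^1_2$ verifies the constructions by length induction.

Write $0$ for $\varepsilon$ and $1$ for $s_0\varepsilon$. The only constant symbol we use is $\varepsilon$. The symbol $C=\mathrm{rec}(\mathrm{proj}^2_2,\mathrm{proj}^3_4,\mathrm{proj}^3_4)$ satisfies the derivable equations
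$$C(1,x,y)=x,\qquad C(0,x,y)=y.$$

### 5.1 Short definitions

Names contain their definitions in full. To avoid exponentially long names, we need to call a function twice while naming it once.

**Lemma 8.** Let $\vec z$ be a nonempty list of distinct variables.

(a) For every term $t(\vec z)$ there is a symbol $F$ with a derivation of $F(\vec z)=t$.

(b) For terms $a(\vec z)$ and $b(v,w,\vec z)$ there is a symbol $F$ with a derivation of
$$F(\vec z)=b(1,b(0,a,\vec z),\vec z).$$

The symbols and derivations are constructible in polynomial time. The name of $F$ contains one copy of the name of each symbol occurrence in the given terms. Its remaining length is polynomial in the length of $\vec z$ and the number of nodes of those terms.

*Proof.* For (a), translate a variable to a projection and $\varepsilon$ to $\varepsilon^n$, where $n$ is the length of $\vec z$. Translate $g(t_1,\dots,t_m)$ to $\mathrm{comp}(g,F_1,\dots,F_m)$, where $F_i$ translates $t_i$. Derive the equations for the subterms in turn.

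For (b), obtain $F_a$ and $F_b$ from (a), and put $H=\mathrm{rec}(F_a,F_b,\mathrm{proj}^1_{n+2})$. The recursion axioms give
$$H(s_0s_0\varepsilon,\vec z)=b(1,b(0,a,\vec z),\vec z).$$
Apply (a) to the left side. ∎

In our applications, a recursion step returns either the previous value or a value independent of it. Thus all symbols that we use denote polynomial-time functions.

### 5.2 Eliminating case distinctions

Divide the variables into *Boolean* variables $p,q,\dots$ and *ordinary* variables $x,y,z,\dots$. A *derivation with cases* uses the axiom instances of PV⁻, reflexivity, symmetry, transitivity, and the following two rules.

- From $t=u$ infer $\Phi t=\Phi u$. Here $\Phi$ either places its input in one argument of a function symbol, with the other arguments fixed, or substitutes a term for an ordinary variable, or substitutes $0$ or $1$ for a Boolean variable.
- **Cases:** for Boolean $p$, from $t[0/p]=u[0/p]$ and $t[1/p]=u[1/p]$ infer $t=u$.

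Replacement in arbitrary contexts and simultaneous substitution for ordinary variables are derived rules, with polynomial overhead.

**Lemma 9.** A derivation with cases of a closed equation can be transformed in polynomial time into a DAG-like PV⁻ derivation of that equation.

*Proof.* Let $\vec z$ list all variables of the derivation, and let $p_1,\dots,p_n$ be the Boolean ones. We may assume $n\ge1$. All equations below are derived in PV⁻, and $c$ ranges over $0,1$.

For a term $t(\vec z)$ and a Boolean variable $p$, apply Lemma 8(b) with
$$a=0,\qquad b(v,w,\vec z)=C(C(v,p,1),\,t[v/p],\,w).$$
Call the resulting term $E_pt$. Evaluating the conditionals gives
$$E_pt=C(p,t[1/p],t[0/p]),\tag{3}$$
and hence
$$(E_pt)[c/p]=t[c/p].\tag{4}$$
Put $Et=E_{p_1}\cdots E_{p_n}t$. By Lemma 8, each operator increases the length only additively, by a polynomial amount. So $Et$ has polynomial length.

Call $t$ and $u$ *adjacent* if, for some Boolean $p$, we have derived both equations $t[c/p]=u[c/p]$. A derived equation $t=u$ yields adjacency by substitution.

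*Fact A. For adjacent $t,u$, we can derive $Et=Eu$.*

Let $p=p_i$. For $j\ne i$, (3) gives
$$(E_{p_j}t)[c/p]=C\bigl(p_j,\;t[c/p][1/p_j],\;t[c/p][0/p_j]\bigr),$$
and likewise for $u$. By substitution and congruence, $E_{p_j}$ therefore preserves adjacency at $p$. Apply this for $j=n,\dots,i+1$.

By (3), the operator $E_{p_i}$ turns adjacency at $p_i$ into an equation. The remaining operators preserve equations, by (3), substitution and congruence.

*Fact B. For each permitted operation $\Phi$, we can derive $E(\Phi t)=E(\Phi(Et))$.*

It suffices to show that $\Phi t'$ and $\Phi(E_pt')$ are adjacent, for every $t'$ and $p$. We then apply Fact A once for each of the $n$ operators in $Et$.

If $\Phi$ applies a function symbol, use (4) and congruence. If $\Phi$ is $[s/x]$ for a variable $x\ne p$ of either kind, apply a substitution to (4), using the syntactic identity
$$t'[s/x][c/p]\equiv t'[c/p]\bigl[s[c/p]/x\bigr]$$
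and the same identity for $E_pt'$. If $\Phi$ substitutes $0$ or $1$ for $p$ itself, then (4) already equates the two terms.

We now derive $Et=Eu$ for every line $t=u$ of the given derivation.

- For axioms and reflexivity, use Fact A. Symmetry and transitivity translate to themselves.
- For an operation $\Phi$, the equation $Et=Eu$ gives $\Phi(Et)=\Phi(Eu)$. Facts A and B then give $E(\Phi t)=E(\Phi u)$.
- For cases on $p$, put $t^\circ=C(p,t[1/p],t[0/p])$, and define $u^\circ$ likewise. Two uses of the preceding item give $Et^\circ=Eu^\circ$ from the translated premises. Evaluating $C$ shows that $t$ is adjacent to $t^\circ$ and $u$ to $u^\circ$. Fact A gives $Et=Eu$.

Each block has polynomial size, since it applies $E$ to a nesting depth of at most two.

Finally, if $t=u$ is closed, substitute $0$ for all $p_i$ in $Et=Eu$. Using (4) $n$ times on each side gives $t=u$. ∎

### 5.3 Simulating G

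We now construct derivations with cases. Quantified Boolean formulas are built from Boolean variables using $\top,\bot,\neg,\wedge,\forall$. The symbols $\vee,\to,\exists$ are the usual abbreviations.

For a formula $A$ with free variables $\vec p$ we define a symbol $F_A$, and write $A\langle s,t\rangle$ for $F_A(\vec p,s,t)$. Its intended meaning is "if $A$ then $s$ else $t$". Lemma 8 supplies symbols with the derivable equations
$$\begin{aligned}
&\top\langle x,y\rangle=x,\qquad \bot\langle x,y\rangle=y,\qquad p\langle x,y\rangle=C(p,x,y),\\
&(\neg A)\langle x,y\rangle=A\langle y,x\rangle,\\
&(A\wedge B)\langle x,y\rangle=A\langle B\langle x,y\rangle,y\rangle,\\
&(\forall pA)\langle x,y\rangle=A_1\langle A_0\langle x,y\rangle,y\rangle.
\end{aligned}\tag{5}$$
Here $A_v\langle s,t\rangle$ is $F_A(\vec p,s,t)$ with the entry $p$ of $\vec p$, if present, replaced by $v$. The last equation uses Lemma 8(b) with $a=x$ and $b=A_v\langle w,y\rangle$.

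Each name contains the name for each immediate subformula once. Hence $F_A$ has length polynomial in that of $A$.

The next lemma is the familiar law that a conditional commutes with any context.

**Lemma 10.** Let $K$ be a term and $z$ an ordinary variable, and write $K[s]$ for $K[s/z]$. For fresh ordinary variables $x,y$, one can construct in polynomial time a derivation with cases of
$$K[A\langle x,y\rangle]=A\langle K[x],K[y]\rangle.$$

*Proof.* First suppose $K$ has no Boolean variables. Derive the equation for the subformulas of $A$ in turn, keeping $K$ fixed.

For constants use (5). For a variable $p$ use cases on $p$. For negation interchange $x$ and $y$. For conjunction, the equations for $A$ and $B$ give
$$K[A\langle B\langle x,y\rangle,y\rangle]
=A\langle K[B\langle x,y\rangle],K[y]\rangle
=A\langle B\langle K[x],K[y]\rangle,K[y]\rangle.$$
For $\forall pA$, substitute $0$ and $1$ for $p$ in the equation for $A$. This leaves $K$ unchanged and gives the equations for $A_0$ and $A_1$. Then calculate as for conjunction.

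For general $K$, replace its Boolean variables by fresh ordinary variables, derive the equation, and substitute back. ∎

Put $\|A\|=A\langle1,0\rangle$. We draw four consequences.

**Case distinction on a formula.** From $K[0]=K'[0]$ and $K[1]=K'[1]$ we can derive
$$K[\|A\|]=K'[\|A\|],\tag{6}$$
since Lemma 10 equates both sides with $A\langle K[1],K[0]\rangle$. In particular, we may substitute $\|A\|$ for a Boolean variable in a derived equation: substitute $0$ and $1$, and apply (6).

**Truth tables.** Fix an equation built from $C$, $0$, $1$ and $k$ variables that holds for all values in $\{0,1\}$. Its $2^k$ closed instances are derivable by evaluating $C$. Applying (6) $2^k-1$ times derives its instance at any terms $\|A_1\|,\dots,\|A_k\|$. We use this only for a fixed finite set of equations.

**Values of compound formulas.** Lemma 10 with $K=C(z,x',y')$ gives $A\langle x',y'\rangle=C(\|A\|,x',y')$. Together with (5), and cases for the atomic formula $p$, this yields
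$$\begin{aligned}
&\|\top\|=1,\qquad \|\bot\|=0,\qquad \|p\|=p,\\
&\|\neg A\|=C(\|A\|,0,1),\qquad \|A\wedge B\|=C(\|A\|,\|B\|,0),\\
&\|\forall pA\|=C(\|A\|[1/p],\,\|A\|[0/p],\,0).
\end{aligned}\tag{7}$$
Reading $A\to B$ as $\neg(A\wedge\neg B)$, we get $\|A\to B\|=I(\|A\|,\|B\|)$ for the fixed term
$$I(a,b)=C(C(a,C(b,0,1),0),0,1).$$

**Substitution of formulas.** Let $A(B)$ result from substituting $B$ for the free occurrences of $p$ in $A$, without capture. Then we can derive
$$\|A(B)\|=\|A\|\bigl[\|B\|/p\bigr].$$
Proceed through the subformulas of $A$. If $p$ is not free, the two sides are identical. Otherwise use the induction hypothesis, (7), and the instance of (7) with $\|B\|$ substituted for $p$. At a quantifier $\forall q$, we have $q\ne p$, and $q$ does not occur in $\|B\|$. So the substitutions $[0/q]$ and $[1/q]$ commute with $[\|B\|/p]$, as required.

Put $a_1=\|A(\top)\|$ and $a_0=\|A(\bot)\|$. The last equation, together with (6) and (7), gives
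$$\|A(B)\|=C(\|B\|,a_1,a_0),\qquad \|\forall pA\|=C(a_1,a_0,0).\tag{8}$$

*Proof of Theorem 3(b).* By Theorem 3(a) and Theorem KT, $S^1_2+\mathrm{Con}(G)$ proves DCon(PV⁻).

For the converse, work in $S^1_2$ and suppose G proves $\bot$. The usual line-by-line translation of sequents gives a proof of $\bot$ in a Hilbert system consisting of:

- finitely many propositional axiom schemes and modus ponens;
- the axioms $\forall pA\to A(B)$;
- the rule from $D\to A(q)$ to $D\to\forall pA$, where $q$ is not free in the conclusion.

We derive $\|A\|=1$ for every line $A$ of this proof.

*Propositional axioms* follow from (7) and a truth table.

*Modus ponens* follows from the chain
$$\|B\|=I(1,\|B\|)=I(\|A\|,\|B\|)=\|A\to B\|=1,\tag{9}$$
whose first equation comes from a truth table.

*Quantifier axioms* follow from (8) and a truth table:
$$\|\forall pA\to A(B)\|=I\bigl(C(a_1,a_0,0),\,C(\|B\|,a_1,a_0)\bigr)=1.$$

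For the *quantifier rule*, the premise and (7), (8) give $I(\|D\|,C(q,a_1,a_0))=1$. The variable $q$ does not occur in $\|D\|$, $a_1$ or $a_0$. Substituting $1$ and $0$ for it gives $I(\|D\|,a_1)=1$ and $I(\|D\|,a_0)=1$. By (8) and a truth table,
$$\|D\to\forall pA\|=I(\|D\|,C(a_1,a_0,0))=C\bigl(I(\|D\|,a_1),I(\|D\|,a_0),0\bigr)=1.$$

The last line gives $0=\|\bot\|=1$, and so
$$s_0\varepsilon=C(0,s_1\varepsilon,s_0\varepsilon)=C(1,s_1\varepsilon,s_0\varepsilon)=s_1\varepsilon.$$
Lemma 9 turns this derivation with cases into a DAG-like PV⁻ derivation of $s_0\varepsilon=s_1\varepsilon$. ∎

*Proof of Corollary 4.* If $T$ proves DCon(PV⁻), it proves Con(G) by Theorem 3(b), and Theorem KT gives conservativity. Conversely, DCon(PV⁻) is a $\forall\Pi^b_1$ theorem of $U^1_2$ by Theorem 3(a). ∎

### 5.4 Proof of Theorem 1(b)

Fix a Frege system in the connectives $\top,\bot,\neg,\wedge$ with modus ponens as its only rule. Given a tree-like proof of $\bot$, replace all its variables by $\top$ and apply the translation of Section 5.3.

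There are now no Boolean variables, so the cases rule is never used and Lemma 9 is not needed. Every $F_A$ is binary, and every term in the translation has a bounded number of nodes. The translation is tree-like, even with the rules of [12], for the following reasons.

- The derivation in Lemma 10 has one block with a bounded number of lines for each subformula occurrence. That block uses the equation for each immediate subformula once.
- A propositional axiom is translated by a bounded number of lines and a bounded number of applications of Lemma 10. Unfolding this block into a tree costs a constant factor. The same holds for the first and third equations in (9).
- The chain (9) uses each premise of modus ponens once, because $a$ occurs once in $I(a,b)$.

The name $F_A$ is obtained from the fully parenthesized formula $A$ by replacing each symbol by a fixed string. For a parenthesis, the string depends only on its connective.

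The output therefore consists of fixed templates, indexed by proof lines and subformula occurrences, and filled with such names. Constructing it requires only bracket matching and counting. The correctness of each inference follows from its template and the recursive form of the names. Thus VTC⁰ proves that the output is a tree-like PV⁻ derivation of $s_0\varepsilon=s_1\varepsilon$. ∎

It remains open whether VNC¹ proves Con(PV⁻), which would close the gap between the two parts of Theorem 1.

## References

1. A. Beckmann, Proving consistency of equational theories in bounded arithmetic, *J. Symbolic Logic* 67 (2002), 279–296.
2. A. Beckmann and Y. Yamagata, On proving consistency of equational theories in bounded arithmetic, *J. Symbolic Logic* 90 (2025), 135–165. arXiv:2203.04832.
3. S. R. Buss, *Bounded Arithmetic*, Bibliopolis, 1986.
4. S. R. Buss and A. Ignjatović, Unprovability of consistency statements in fragments of bounded arithmetic, *Ann. Pure Appl. Logic* 74 (1995), 221–244.
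5. S. Cook and P. Nguyen, *Logical Foundations of Proof Complexity*, Cambridge University Press, 2010.
6. D. E. Knuth, A generalization of Dijkstra's algorithm, *Inform. Process. Lett.* 6 (1977), 1–5.
7. J. Krajíček, *Bounded Arithmetic, Propositional Logic, and Complexity Theory*, Cambridge University Press, 1995.
8. J. Krajíček and P. Pudlák, Quantified propositional calculi and fragments of bounded arithmetic, *Z. Math. Logik Grundlag. Math.* 36 (1990), 29–46.
9. J. Krajíček and G. Takeuti, On bounded $\Sigma^1_1$ polynomial induction, in *Feasible Mathematics* (S. R. Buss and P. J. Scott, eds.), Birkhäuser, 1990, 259–280.
10. W. L. Ruzzo, Tree-size bounded alternation, *J. Comput. System Sci.* 21 (1980), 218–235.
11. L. G. Valiant, S. Skyum, S. Berkowitz and C. Rackoff, Fast parallel computation of polynomials using few processors, *SIAM J. Comput.* 12 (1983), 641–644.
12. Y. Yamagata, Consistency proof of a fragment of PV with substitution in bounded arithmetic, *J. Symbolic Logic* 83 (2018), 1063–1090. arXiv:1411.7087.
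13. Y. Yamagata, Consistency of DAG-like equational derivations and of propositional logic with recursive definitions in bounded arithmetic, arXiv:2612.09010, 2026.
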